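\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\newcommand{\kk}{\Bbbk}
\newcommand{\Sr}{\mathfrak{S}_{r}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Scalar endomorphisms of Specht modules]{On Specht modules with only scalar endomorphisms in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geranios and Higgins proved that, in characteristic $2$, the Specht module labelled by $(a,m-1,\ldots,2,1^{b})$ has only scalar endomorphisms when $a-m$ and $b$ have the same parity. We give a short proof that works directly with tabloids. It applies to a larger family of partitions, in which the staircase is replaced by any sequence of distinct parts of suitable parities.
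\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Fix a field $\kk$ and a positive integer $r$. A partition $\lambda$ of $r$ determines a permutation module $M(\lambda)$ for the symmetric group $\Sr$, and inside it the Specht module $\Sp(\lambda)$. James showed that every endomorphism of $\Sp(\lambda)$ is a scalar if the characteristic of $\kk$ is not $2$, or if the parts of $\lambda$ are distinct \cite[Corollary 13.17]{J}.

In the remaining case $\Sp(\lambda)$ need not even be indecomposable. Murphy settled the question of decomposability for hooks \cite{M}, Dodge and Fayers found decomposable examples of shape $(a,3,1^{b})$ \cite{DF}, and Donkin and Geranios decomposed the modules labelled by $\lambda=(a,m-1,\ldots,2,1^{b})$ with $a-m$ even and $b$ odd \cite{DG}. For partitions of this last shape with $a-m\equiv b\pmod 2$, Geranios and Higgins proved that $\End_{\kk\Sr}(\Sp(\lambda))\cong\kk$ \cite{GH}; see also \cite{H}. Theirs is the only earlier proof that we know of. It uses polynomial representations of general linear groups to obtain a linear system whose unknowns are indexed by integer matrices, reduces the size of these matrices, and then eliminates all but one unknown through several nested inductions. Here we prove their theorem from the definition of $\Sp(\lambda)$.

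Our plan is to show that an endomorphism sends a polytabloid $e_{t}$ to a combination of tabloids that already occur in $e_{t}$. In other words, these tabloids must place the entries of each column of $t$ in different rows. By duality we may take $b$ to be even. Then a single double count, applied to an extremal tabloid, controls the first column of $t$. All the other columns are handled at once by reversing the rows of $t$ outside the first column.

The ingredients have the following sources. The relations in Lemma~\ref{lem.rel} are the simplest cases of the Garnir relations and of James' kernel conditions \cite[\S7, \S17]{J}; in matrix form, parts (ii) and (iii) are also the relations used in \cite{GH}. The idea of adding them up to expose a parity is taken from \cite[\S4.2]{GH}, and the deduction of Lemma~\ref{lem.first}(ii) has a counterpart in \cite[\S5]{GH}. The sum in question is a familiar one in calculations with Jucys--Murphy elements, see for instance \cite[\S2]{EM}. Reversing rows is James' device for $p$-regular partitions \cite[\S10, \S11]{J}, and setting the first column aside is in the spirit of column removal theorems such as those of \cite{FS}. Our contribution is to observe that, for the right one of $\lambda$ and its transpose, the double count and the reversal together suffice. Neither the reduction nor the inductions of \cite{GH} are then needed.

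Section~\ref{sec.prel} fixes notation, and Section~\ref{sec.rel} proves the relations that we use. Section~\ref{sec.rev} deals with the columns after the first. In Section~\ref{sec.main} we deal with the first column, obtain a general criterion (Proposition~\ref{prop.main}), and read off the theorem of Geranios and Higgins (Theorem~\ref{thm.main}).

\section{Preliminaries}\label{sec.prel}

In the rest of the paper $\kk$ is any field of characteristic $2$, and $\equiv$ denotes congruence modulo $2$.

\subsection{Combinatorics}

Let $\lambda$ be a partition of $r$ with $\ell$ non-zero parts and with transpose $\lambda'$. A \emph{tableau} $t$ is a bijective filling of the Young diagram of $\lambda$ by $1,\ldots,r$. We denote by $C_{j}(t)$ the set of entries in its $j$th column, and by $G_{t}\coloneqq\prod_{j}\Sym(C_{j}(t))$ its column group. A \emph{tabloid} is a sequence $R=(R_{1},\ldots,R_{\ell})$ of disjoint subsets of $\{1,\ldots,r\}$, called its \emph{rows}, with $|R_{i}|=\lambda_{i}$. The rows of $t$ form a tabloid $\{t\}$. The group $\Sr$ acts on the left on tableaux and on tabloids.

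We write $R\perp t$ if no row of $R$ contains two entries from the same column of $t$. In that case $R_{1}$, having $\lambda_{1}$ elements, meets every column of $t$. Deleting these elements and repeating the argument, we find that:
\begin{equation}\label{eq.perp}
R\perp t\quad\Longleftrightarrow\quad
|R_{i}\cap C_{j}(t)|=
\begin{cases}
1&\text{whenever } j\leq\lambda_{i},\\
0&\text{whenever } j>\lambda_{i}.
\end{cases}
\end{equation}
Thus the tabloids $R$ with $R\perp t$ form the orbit $G_{t}\{t\}$, on which $G_{t}$ acts freely.

\subsection{Specht modules}

The module $M(\lambda)$ has the tabloids as a basis. For $v\in M(\lambda)$ we write $v[R]$ for the coefficient of $R$ in $v$, and we say that $R$ \emph{occurs} in $v$ if $v[R]\neq 0$. The Specht module $\Sp(\lambda)$ is the span of the \emph{polytabloids}, which in characteristic $2$ are given by:
\begin{equation}\label{eq.poly}
e_{t}\coloneqq\sum_{g\in G_{t}}g\{t\}=\sum_{R\perp t}R.
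\end{equation}
Since $ge_{t}=e_{gt}$ for $g\in\Sr$, any one polytabloid generates $\Sp(\lambda)$.

We shall also use the standard duality $\Sp(\lambda')\cong\Sp(\lambda)^{*}$ \cite[Theorem 8.15]{J}. It is visible from \eqref{eq.poly}: the homomorphism $M(\lambda')\to M(\lambda)$ that sends $(C_{1}(t),C_{2}(t),\ldots)$ to $e_{t}$ has image $\Sp(\lambda)$, and exchanging $\lambda$ with $\lambda'$ transposes its matrix. In particular:
\begin{equation}\label{eq.dual}
\dim\End_{\kk\Sr}(\Sp(\lambda))=\dim\End_{\kk\Sr}(\Sp(\lambda')).
\end{equation}

\section{Coefficients of endomorphisms}\label{sec.rel}

From now on we fix a tableau $t$ and an endomorphism $h$ of $\Sp(\lambda)$, and we set $C_{j}\coloneqq C_{j}(t)$ and $v\coloneqq h(e_{t})$.

\begin{Lemma}\label{lem.rel}
For every tabloid $R$ we have:
\begin{enumerate}
\item $v[gR]=v[R]$, if $g\in\Sr$ permutes the sets $C_{1},C_{2},\ldots$ among themselves.
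\item $\sum_{y\in C_{i}}v[(x\,y)R]=v[R]$, if $x\in C_{j}$ and $i<j$.
\item $\sum_{y\in R_{i}}v[(x\,y)R]=v[R]$, if $x\in R_{j}$ and $i<j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Taken over all $R$, parts (i) and (ii) say that certain elements of $\kk\Sr$ annihilate $v$, so they pass from $e_{t}$ to $h(e_{t})$. Part (iii) is a linear condition that does not involve $t$, so it passes from the polytabloids to all of $\Sp(\lambda)$. It is therefore enough to treat $v=e_{t}$, for arbitrary $t$. Part (i) is then immediate from \eqref{eq.poly}.

For (iii), set $X\coloneqq R_{i}\cup\{x\}$ and read $(x\,x)$ as the identity. We must show that the number of $y\in X$ with $(x\,y)R\perp t$ is even. Suppose that there is such a $y$. The $i$th row of $(x\,y)R$ is $X\setminus\{y\}$, and $y$ lies in its $j$th row. By \eqref{eq.perp}, the set $X\setminus\{y\}$ has one element in each of the first $\lambda_{i}$ columns of $t$, and $y$ lies in one of these columns because $\lambda_{j}\leq\lambda_{i}$. So $y$ shares its column with exactly one other element $y'\in X$. Then $(x\,y')R\perp t$ as well, since this tabloid differs from $(x\,y)R$ by the exchange of $y$ and $y'$. Any third choice leaves both $y$ and $y'$ in row $i$. Hence the number is $0$ or $2$.

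For (ii), note that $(x\,y)R\perp t$ if and only if $R\perp(x\,y)t$, and that \eqref{eq.perp} is symmetric between the rows of $R$ and the columns of $t$. So the same count applies with $X\coloneqq C_{i}\cup\{x\}$.
\end{proof}

\section{A Reversal Trick}\label{sec.rev}

We now assume that $\lambda$ has the form:
\begin{equation}\label{eq.shape}
\lambda=(\lambda_{1},\ldots,\lambda_{s},1^{b}),\qquad\lambda_{1}>\cdots>\lambda_{s}>1,\qquad b\geq 1,
\end{equation}
so that $\ell=s+b$. Call a tabloid \emph{separated} if, for each $j\geq 2$, it has the elements of $C_{j}$ in different rows.

\begin{Lemma}\label{lem.rev}
Every tabloid that occurs in $v$ is separated.
\end{Lemma}

\begin{proof}
Write $G_{t}=K\times H$ with $K\coloneqq\Sym(C_{1})$ and $H\coloneqq\prod_{j\geq 2}\Sym(C_{j})$, and set $\kappa\coloneqq\sum_{g\in H}g$. A tabloid that is not separated is fixed by a transposition in $H$, and so is annihilated by $\kappa$. As $H$ permutes the separated tabloids, only these can occur in an element of $\kappa M(\lambda)$. It therefore suffices to find a tableau $u$ with $e_{t}=\kappa e_{u}$, for then $v=\kappa h(e_{u})$.

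Let $u$ be obtained from $t$ by keeping the first entry of each row in place and reversing the order of the others. We claim that:
\[
R\perp t\ \text{ and }\ R\perp u\quad\Longleftrightarrow\quad R\in K\{t\}.
\]
The implication from right to left holds since $\{u\}=\{t\}$ and $K\subseteq G_{t}\cap G_{u}$. For the converse, define the \emph{weight} of an entry $x\notin C_{1}$ to be the sum of its column numbers in $t$ and in $u$. This is $\lambda_{i}+2$ if $x$ lies in row $i$ of $t$. If $R\perp t$ and $R\perp u$, then for $i\leq s$ the elements of $R_{i}\setminus C_{1}$ occupy each of the columns $2,\ldots,\lambda_{i}$ once in either tableau, so their average weight is $\lambda_{i}+2$. The largest weight is $\lambda_{1}+2$, and by \eqref{eq.shape} it is attained only in the first row of $t$. Hence $R_{1}$ agrees with that row outside $C_{1}$. Removing these entries and continuing with rows $2,\ldots,s$, we see that $R$ agrees with $\{t\}$ outside $C_{1}$. This proves the claim.

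Finally, $t$ and $u$ have the same first column, so a tabloid $R\perp u$ is separated if and only if $R\perp t$. The claim now gives $\kappa e_{u}=\kappa\sum_{g\in K}g\{t\}=e_{t}$.
\end{proof}

\section{Scalar endomorphisms}\label{sec.main}

Along with \eqref{eq.shape}, we now impose the parity condition:
\begin{equation}\label{eq.parity}
\lambda_{i}-i\equiv\ell\qquad\text{for }1\leq i\leq s.
\end{equation}
Note that the last row $R_{\ell}$ of a tabloid has a single element.

\begin{Lemma}\label{lem.first}
Let $R$ be a tabloid that occurs in $v$. Then:
\begin{enumerate}
\item $R_{\ell}\subseteq C_{1}$.
\item Every row of $R$ contains exactly one element of $C_{1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Write $R_{\ell}=\{x\}$ with $x\in C_{j}$. We may assume that $R$ has been chosen, among the tabloids that occur in $v$, to make $j$ as large as possible. Suppose that $j>1$, and set $i\coloneqq|C_{j}|$, so that $\lambda_{i}\geq j$. If $\lambda_{i}>j$, then $|C_{j+1}|=|C_{j}|$, and Lemma~\ref{lem.rel}(i), applied to a permutation that exchanges these two columns, contradicts the choice of $R$. Hence $\lambda_{i}=j>1$, and so $j-i\equiv\ell$ by \eqref{eq.parity}.

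We evaluate the sum $\Sigma\coloneqq\sum_{y\neq x}v[(x\,y)R]$ in two ways. First, group the entries $y$ by the rows of $R$. Each of the first $\ell-1$ rows contributes $v[R]$ by Lemma~\ref{lem.rel}(iii), and so:
\[
\Sigma=(\ell-1)\,v[R].
\]
Next, group them by the columns of $t$. Each of the first $j-1$ columns contributes $v[R]$ by Lemma~\ref{lem.rel}(ii). Each of the $i-1$ elements of $C_{j}\setminus\{x\}$ contributes $v[R]$ by Lemma~\ref{lem.rel}(i). The later columns contribute nothing by the maximality of $j$, since the last row of $(x\,y)R$ is $\{y\}$. Therefore:
\[
\Sigma=(j+i-2)\,v[R]=\ell\,v[R].
\]
Subtracting, we obtain $v[R]=0$, a contradiction.

(ii) Write $R_{\ell}=\{x\}$ and let $i<\ell$. By Lemma~\ref{lem.rel}(iii), there is some $y\in R_{i}$ such that $(x\,y)R$ occurs in $v$. By part (i), both $x$ and $y$ lie in $C_{1}$. So all $\ell$ rows of $R$ meet $C_{1}$, and the result follows since $|C_{1}|=\ell$.
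\end{proof}

\begin{Proposition}\label{prop.main}
If $\lambda$ satisfies \eqref{eq.shape} and \eqref{eq.parity}, then $\End_{\kk\Sr}(\Sp(\lambda))\cong\kk$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem.rev} and Lemma~\ref{lem.first}(ii), every tabloid $R$ that occurs in $v$ satisfies $R\perp t$. These tabloids form a single $G_{t}$-orbit, on which the coefficients of $v$ are constant by Lemma~\ref{lem.rel}(i). Thus $h(e_{t})=ce_{t}$ for some $c\in\kk$. As $e_{t}$ generates $\Sp(\lambda)$, the endomorphism $h$ is multiplication by $c$.
\end{proof}

\begin{Remark}
Condition \eqref{eq.parity} says that the lowest removable node $(\ell,1)$ of $\lambda$ has a different $2$-residue from every other removable node $(i,\lambda_{i})$. The sum $\Sigma$ is a coefficient in the image of $v$ under $\sum_{y\neq x}(x\,y)$, a conjugate of the last Jucys--Murphy element, and our two evaluations produce precisely these two residues.
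\end{Remark}

\begin{Example}
Proposition~\ref{prop.main} applies to $(a,3,1^{b})$ whenever $a\geq 4$ is even and $b$ is odd. These partitions lie outside the family treated in \cite{GH}. The decomposable modules of this shape found in \cite{DF} have $a$ and $b$ both even.
\end{Example}

\begin{Theorem}[Geranios--Higgins]\label{thm.main}
Let $a\geq m\geq 2$ and $b\geq 1$ be integers with $a-m\equiv b\pmod 2$, and let $r$ be the size of the partition $\lambda=(a,m-1,\ldots,2,1^{b})$. Then $\End_{\kk\Sr}(\Sp(\lambda))\cong\kk$.
\end{Theorem}

\begin{proof}
We have $\lambda'=(a',m-1,\ldots,2,1^{b'})$, where $a'=b+m-1\geq m$ and $b'=a-m+1\geq 1$. If $a-m$ and $b$ are both odd, then $a'-m$ and $b'$ are both even. By \eqref{eq.dual}, we may therefore assume that $a-m$ and $b$ are both even. Now $\lambda$ has the form \eqref{eq.shape} with $s=m-1$ and $\ell=m-1+b\equiv m-1$. Moreover, $\lambda_{1}-1=a-1\equiv\ell$, and $\lambda_{i}-i=m+1-2i\equiv\ell$ for $2\leq i\leq s$. So \eqref{eq.parity} holds, and Proposition~\ref{prop.main} applies.
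\end{proof}

\end{document}
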